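# Beyond Chudnovsky's bound: a gap above star configurations, and the bound for reduced subschemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky's inequality $\widehat\alpha\ge(\alpha+N-1)/N$ is now known for every finite subset of $\mathbb P^N$. In characteristic zero, we improve it by an explicit positive term for every set that is neither contained in a hyperplane nor a star configuration. This determines all cases of equality and proves a conjecture of Bauer and Szemberg in every dimension. We also extend the inequalities of Chudnovsky and Demailly to all reduced subschemes, in every characteristic, with $N$ replaced by the largest codimension of a component. The extension to all homogeneous ideals, conjectured by Fouli, Mantero and Xie, is false.

## 1. Introduction

Let $k$ be an algebraically closed field and $R=k[x_0,\dots,x_N]$. For a nonzero proper homogeneous ideal $I$, let $\alpha(I)$ be the least degree of a nonzero form in $I$. The *Waldschmidt constant* of $I$ is
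$$\widehat\alpha(I)=\lim_{m\to\infty}\frac{\alpha(I^{(m)})}{m}=\inf_{m\ge1}\frac{\alpha(I^{(m)})}{m}.$$
Take at least $N+1$ hyperplanes in $\mathbb P^N$, no $N+1$ of which have a common point. The set of points lying on $N$ of them is a *star configuration*.

### Previous results

For the ideal $I$ of a finite set of points, Chudnovsky conjectured that
$$\widehat\alpha(I)\ge\frac{\alpha(I)+N-1}{N}.\tag{1}$$
Fouli, Mantero and Xie [FMX, Theorem 2.8] proved (1) for very general points in characteristic zero. They conjectured it for all homogeneous ideals [FMX, Conjecture 3.1]. Bisui and Nguyễn [BN] proved it for general points. For large sets of very general points, stronger bounds are available; see for instance [DSS].

Without a genericity hypothesis, the best results I know are the following.

* Hà and Sivakumar [HS] proved, for **every** finite set in characteristic zero, Demailly's inequality
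$$\widehat\alpha(I)\ge\frac{\alpha(I^{(m)})+N-1}{m+N-1}\qquad(m\ge1).$$
The case $m=1$ is (1). Dinh and Hà [DH] gave another proof, and Pokora and Szemberg [PS] extended the result to every characteristic.
* For a radical homogeneous ideal of big height $h\ge2$ in characteristic zero, Bisui, Hà and Mahato [BHM, Corollary 5.5] proved $\widehat\alpha(I)\ge(\alpha(I^{(m)})+1)/(m+h-1)$.
* Subsets of hyperplanes and star configurations give equality in (1). Bauer and Szemberg [BS, Conjecture 1.1] conjectured that they are the only finite sets with $\alpha(I^{(N)})=\alpha(I)+N-1$. This was proved for $N=2$ in [BC] and for $N=3$ in [BS]. Planar sets with $\widehat\alpha<9/4$ were classified in [DST].

### New results

**Theorem A.** *Suppose $\operatorname{char}k=0$ and $N\ge2$. Let $X\subset\mathbb P^N$ be a finite set that is not contained in a hyperplane and is not a star configuration. Put $\alpha=\alpha(I_X)$. Then*
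$$\widehat\alpha(I_X)\ \ge\ \frac{\alpha+N-1}{N}+\frac{1}{N^2(N-1)\binom{\alpha+N-1}{N}}.$$

The extra term does not depend on the number or the position of the points.

**Corollary B.** *Suppose $\operatorname{char}k=0$ and $N\ge2$. Let $X\subset\mathbb P^N$ be any nonempty finite set, with ideal $I$ and $\alpha=\alpha(I)$.*

1. *Equality holds in (1) if and only if $X$ lies in a hyperplane or is a star configuration. In particular, the Bauer–Szemberg conjecture holds in every dimension.*
2. *For every integer $m>N(N-1)^2(\alpha-1)\binom{\alpha+N-1}{N}$,*
$$\alpha(I^{(m)})\ \ge\ m+\Big\lceil\frac mN\Big\rceil(\alpha-1),$$
*with equality exactly for the sets in part 1.*

Inequality (1) is the bound in part 2 without the ceiling. For $m=nN-N+1$, part 2 reads
$$\alpha(I^{(nN-N+1)})\ge n\alpha+(n-1)(N-1).$$
This proves the numerical conjecture of Harbourne and Huneke [HaHu, Conjecture 4.1.8] in characteristic zero for all $n$ beyond an explicit bound. In characteristic $p$, that conjecture is known when $n$ is a power of $p$ [HS, PS].

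**Theorem C.** *Let $k$ have any characteristic. Let $I=\bigcap_i\mathfrak p_i^{(m_i)}$, where the $\mathfrak p_i$ are finitely many incomparable nonzero homogeneous primes of height at most $h$, and $m_i\ge1$. Then*
$$\widehat\alpha(I)\ge\frac{\alpha(I^{(m)})+h-1}{m+h-1}\qquad\text{for all }m\ge1.$$

In particular, the conjecture of Fouli, Mantero and Xie holds for the ideal of every reduced subscheme of $\mathbb P^N$. The summand $1$ in the inequality of [BHM] becomes $h-1$, which is optimal for cones over star configurations in $\mathbb P^h$. Some hypothesis on $I$ is necessary.

**Theorem D.** *For every $N\ge2$ and $\varepsilon>0$, there is a zero-dimensional local complete intersection in $\mathbb P^N$ whose ideal satisfies $\alpha(I)=N$ and $\widehat\alpha(I)<1+\varepsilon$. Hence [FMX, Conjecture 3.1], which predicts $\widehat\alpha(I)\ge2-1/N$, is false.*

I do not claim that the extra term in Theorem A is optimal. The Harbourne–Huneke containment $I^{(Nn)}\subseteq(x_0,\dots,x_N)^{n(N-1)}I^n$ is not proved here.

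### Method

Reduction modulo $p$ and the use of an extremal coefficient of the Frobenius decomposition are ideas of [HS]. Theorem C is an adaptation of their argument, combined with the pigeonhole argument of Hochster and Huneke [HoHu].

The new idea for Theorem A is to keep all the extremal coefficients at once. Together they form a vector-valued polynomial on the dual projective space, with prescribed vanishing along the hyperplanes dual to the points of $X$ (Section 4). If (1) is nearly an equality, a Wronskian of this polynomial determines $|X|$, and its minors force many collinearities (Section 5). These collinearities characterize star configurations (Section 3).

## 2. Preliminaries

We fix a representing vector for each point of projective space. Write $\operatorname{ord}_P f$ for the order of vanishing of $f$ at $P$. Linear coordinates are *adapted to $P$* if $P=(1,0,\dots,0)$. In such coordinates, a nonzero form satisfies
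$$\deg_{x_0}f=\deg f-\operatorname{ord}_Pf.$$

In Sections 2–6, $d\ge1$ is an integer and
$$r=\dim R_{d-1}=\binom{d+N-1}{N},\qquad s=\dim R_d=\binom{d+N}{N}.$$
Thus $ds=(d+N)r$ and $r\ge d$.

The first lemma is a pointwise version of the strict growth lemma of [PS].

**Lemma 2.1.** *Let $f$ be a nonconstant form over a perfect field of characteristic $p$. There is a nonzero form $f'$ of degree $\deg f-1$ such that $\operatorname{ord}_v f'\ge\operatorname{ord}_v f-1$ at every point $v$.*

*Proof.* Write $f=g^{p^t}$ with $t$ maximal. Some partial derivative $\partial_i g$ is nonzero. Take $f'=g^{p^t-1}\partial_i g$. ∎

The second lemma is known (see [GHM] and [BS, Lemma 4.1]). We include its short proof.

**Lemma 2.2.** *Let $I$ be the ideal of the star configuration defined by linear forms $\ell_1,\dots,\ell_{d+N}$. Then*
$$\alpha(I^{(m)})=m+\lceil m/N\rceil d\qquad(m\ge1).$$
*If $N\ge2$, then $\Pi=\prod\ell_i$ spans the part of $I^{(N)}$ of degree $d+N$.*

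*Proof.* Write $m=qN+j$ with $1\le j\le N$. Each point misses exactly $d$ of the hyperplanes, so $\Pi^q\ell_1\cdots\ell_{d+j}\in I^{(m)}$. This gives the upper bound.

For the lower bound, use induction on $N$ and then on $m$. The case $N=1$ is clear. Let $N\ge2$ and let $F\in I^{(m)}$ be a nonzero form. If some $\ell_i$ does not divide $F$, restriction to that hyperplane gives
$$\deg F\ge m+\lceil m/(N-1)\rceil d.$$
This suffices, and for $m=N$ it exceeds $d+N$, which proves the last assertion. Otherwise $\Pi$ divides $F$. The bound is then clear for $m\le N$, and for $m>N$ it follows by induction from $F/\Pi\in I^{(m-N)}$. ∎

## 3. Recognizing star configurations

A finite set $X\subset\mathbb P^N$ is *poised* if $|X|=s$ and no nonzero form of degree $d$ vanishes on $X$. In that case, for each $P\in X$ there is a form $f_P$ of degree $d$, unique up to a scalar, that vanishes on $X\setminus\{P\}$ but not at $P$. Consequently a line contains at most $d+1$ points of $X$. Call a line *full* if it contains exactly $d+1$.

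**Proposition 3.1.** *Suppose $\operatorname{char}k=0$ and $N\ge2$. If $X$ is poised and each of its points lies on at least $N$ full lines, then $X$ is a star configuration.*

*Proof.* We consider linear forms up to scalars, and write $\sim$ for proportionality. Counting zeros gives:

**(a)** The form $f_P$ vanishes on every full line not containing $P$. On a full line containing $P$, it has simple zeros at the other $d$ points of $X$.

Let $\lambda$ be a full line through $P$, and let $Q\ne P$ be a point of $X\cap\lambda$. By (a), the differential of $f_Q$ at $P$ is nonzero along $\lambda$ and zero along the other full lines through $P$. So the full lines through $P$ have independent directions, and there are exactly $N$ of them.

Let $\ell_{P,\lambda}$ be the linear form vanishing on the $N-1$ full lines through $P$ other than $\lambda$. Its only zero on $\lambda$ is $P$. The set
$$B_P=\{\ell_{P,\lambda}:\lambda\text{ is a full line through }P\}$$
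consists of $N$ independent linear forms vanishing at $P$.

**(b)** A form of degree $d+1$ that vanishes on all full lines is zero.

Indeed, its partial derivatives have degree $d$ and vanish on $X$, so they are zero.

For a full line $\lambda$, let $E_\lambda$ be the space of forms of degree $d+1$ that vanish on $X$ and on all full lines other than $\lambda$. By (b), restriction to $\lambda$ is injective on $E_\lambda$. The restrictions have $d+1$ prescribed zeros, so $\dim E_\lambda\le1$. Hence $E_\lambda$ is spanned by $f_P\ell_{P,\lambda}$, for any choice of $P\in X\cap\lambda$. The $d+1$ forms $\ell_{P,\lambda}$ with $P\in X\cap\lambda$ are distinct, so unique factorization gives
$$f_P\sim\prod_{Q\in X\cap\lambda,\ Q\ne P}\ell_{Q,\lambda}\qquad(P\in X\cap\lambda).\tag{2}$$
Let $A_P$ be the set of the $d$ linear factors of $f_P$. None of them vanishes at $P$, so $A_P\cap B_P=\varnothing$.

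Take $a\in A_P$ and $b=\ell_{P,\lambda}\in B_P$. By (2), there is a point $Q=Q(a,b)\in X\cap\lambda$ with $a=\ell_{Q,\lambda}$, and
$$A_Q=(A_P\setminus\{a\})\cup\{b\}.\tag{3}$$
We claim that also
$$B_Q=(B_P\setminus\{b\})\cup\{a\}.\tag{4}$$

We already know that $a\in B_Q$. Let $b'\in B_P\setminus\{b\}$ and $Q'=Q(a,b')$. By (3), $Q'\neq Q$ and
$$g:=b'f_Q\sim b f_{Q'}.$$
Since $b'$ vanishes on $\lambda$, the form $g$ vanishes on $X$. By (b), there is a full line on which $g$ is nonzero. By (a), any such line contains both $Q$ and $Q'$. Thus the line $\lambda'=QQ'$ is full and $g\in E_{\lambda'}$. Therefore $g\sim f_Q\ell_{Q,\lambda'}$, and $b'\in B_Q$. Both sides of (4) have $N$ elements, so (4) follows.

Now fix $P$ and put $\mathcal H=A_P\cup B_P$, a set of $d+N$ linear forms. By repeated use of (3) and (4), every $N$-element subset $B\subset\mathcal H$ equals $B_Q$ for some $Q\in X$ with $A_Q=\mathcal H\setminus B$. The hyperplanes in $B$ meet exactly at $Q$, and no other member of $\mathcal H$ vanishes there. So $\mathcal H$ defines a star configuration contained in $X$. It has $\binom{d+N}{N}=|X|$ points, so it equals $X$. ∎

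## 4. Passing to the dual space

In this section and the next, the ground field is $\mathbb F_p$. Put
$$V=\mathbb F_p^{N+1},\qquad R=\operatorname{Sym}V^*=\mathbb F_p[x_0,\dots,x_N],\qquad S=\operatorname{Sym}V=\mathbb F_p[y_0,\dots,y_N].$$
Let $X\subset\mathbb P^N(\mathbb F_p)$ be a set on which no nonzero form of degree $d$ vanishes. Each $P\in X$ defines a linear form $L_P=\sum P_iy_i\in S_1$.

**Definition.** A *dual form of type $(c,\mu)$* for $X$ is a nonzero element $G(y;x)\in S_c\otimes R_{d-1}$ such that
$$L_P^{\mu}\ \text{ divides }\ G(y;P)\qquad\text{for every }P\in X.$$

**Proposition 4.1.** *Let $0\le c<p$ and $\mu\ge1$ be integers. Suppose a nonzero form $H\in R$ satisfies*
$$\deg H=(d+N)p-(N+1)-c,\qquad \deg H-\operatorname{ord}_PH\le dp-1-\mu\quad(P\in X).$$
*Then $X$ has a dual form of type $(c,\mu)$.*

*Proof.* Let $\mathfrak n=(x_0^p,\dots,x_N^p)$ and $T=R/\mathfrak n$. For each $b\ge0$, there is an isomorphism
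$$T\otimes R_b\longrightarrow\mathfrak n^b/\mathfrak n^{b+1},\qquad t\otimes f\longmapsto tf^p,$$
as one sees on monomial bases. The ideal $\mathfrak n$ and this map are independent of the choice of linear coordinates.

Choose $b$ with $H\in\mathfrak n^b\setminus\mathfrak n^{b+1}$, and let $\overline H\in T_{\deg H-pb}\otimes R_b$ be the class of $H$. In any linear coordinates we can write uniquely
$$H=\sum_{a\in\{0,\dots,p-1\}^{N+1}}x^aH_a^p,\qquad\text{and then}\qquad \overline H=\sum_{\deg H_a=b}x^a\otimes H_a.$$

We show that $b=d-1$. The top degree of $T$ is $(N+1)(p-1)$. Hence $pb\ge(d-1)p-c$, which gives $b\ge d-1$.

Let $U\subseteq R_b$ be the smallest subspace with $\overline H\in T\otimes U$. It is nonzero, and in every coordinate system it is spanned by the $H_a$ of degree $b$. In coordinates adapted to $P\in X$ we have $\deg_{x_0}H<dp$, so $\deg_{x_0}H_a\le d-1$. Thus every element of $U$ has order at least $b-d+1$ at every point of $X$. If $b\ge d$, then $b-d$ applications of Lemma 2.1 give a nonzero form of degree $d$ vanishing on $X$. This is impossible, so $b=d-1$ and
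$$\overline H\in T_{(N+1)(p-1)-c}\otimes R_{d-1}.$$

Let $S$ act on $T$ by $y_i=\partial/\partial x_i$. This action is also independent of coordinates. Fix a generator $\omega$ of the top degree part of $T$. In any coordinates, $\omega$ is a nonzero multiple of $(x_0\cdots x_N)^{p-1}$. Since $c<p$, the map
$$S_c\longrightarrow T_{(N+1)(p-1)-c},\qquad g\longmapsto g\cdot\omega,$$
sends each monomial $y^u$ to a nonzero multiple of $\prod_i x_i^{p-1-u_i}$. So it is an isomorphism. Let $G\in S_c\otimes R_{d-1}$ correspond to $\overline H$ under it.

Finally, take coordinates adapted to $P\in X$. Then $L_P=y_0$, and $G(y;P)$ is the coefficient of $x_0^{d-1}$ in $G$. A monomial $y^u$ occurring in $G(y;P)$ corresponds to a monomial of $H$ whose $x_0$-exponent is
$$(p-1-u_0)+p(d-1)=dp-1-u_0.$$
This exponent is at most $dp-1-\mu$. Hence $u_0\ge\mu$. ∎

## 5. Wronskian estimates

We need the classical lemma on generalized Wronskians, in a form valid in characteristic $p$.

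**Lemma 5.1.** *Let $g_1,\dots,g_\rho\in S_c$ be linearly independent, with $c<p$. There are multi-indices $\beta_1,\dots,\beta_\rho$ with $|\beta_j|<\rho$ and $\det(\partial^{\beta_j}g_i)\neq0$.*

*Proof.* Let $K=\mathbb F_p(y_0,\dots,y_N)$ and $K_0=\mathbb F_p(y_0^p,\dots,y_N^p)$. The monomials with all exponents less than $p$ form a $K_0$-basis of $K$. So the $g_i$ are independent over $K_0$.

Let $V_t\subseteq K^{\oplus\rho}$ be the $K$-span of the vectors $(\partial^\beta g_i)_i$ with $|\beta|\le t$. Since $\dim V_0=1$, we have $V_t=V_{t+1}$ for some $t<\rho$. This $V_t$ is stable under all partial derivatives. A derivative of a vector in its reduced echelon basis lies in $V_t$ and has zero pivot entries, so it is zero. Hence that basis has entries in $K_0$.

If $V_t$ were a proper subspace, it would therefore satisfy a nonzero linear equation over $K_0$. This contradicts the independence of the $g_i$. Thus $V_t=K^{\oplus\rho}$. ∎

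Let $G$ be a dual form of type $(c,\mu)$, with $c<p$ and $\mu>r$. Let $U\subseteq R_{d-1}$ be the smallest subspace with $G\in S_c\otimes U$. Put
$$\rho=\dim U\le r,\qquad X_U=\{P\in X: f(P)\ne0\text{ for some }f\in U\}.$$
The coefficients of $G$ in a basis of $U$ are linearly independent. Apply Lemma 5.1 to them, and set
$$G_j=y_0^{|\beta_j|}\,\partial_y^{\beta_j}G\in S_c\otimes U,\qquad W=\det(G_1,\dots,G_\rho).\tag{5}$$
Then $W$ is a nonzero form of degree $\rho c$. Changing the basis of $U$ multiplies $W$ by a nonzero scalar. Each $G_j$ is a dual form of type $(c,\mu-r)$.

**Lemma 5.2.** *For every $N\ge1$:*

1. *$W$ is divisible by $\prod_{P\in X_U}L_P^{\mu-r}$, so $\rho c\ge|X_U|(\mu-r)$.*
2. *$d\,|X_U|\ge(d+N)\rho$, with equality only if $U=R_{d-1}$ and $|X|=s$.*

*In particular, $c\ge\frac{d+N}{d}(\mu-r)$.*

*Proof.* (1) For $P\in X_U$, evaluation at $P$ is a nonzero functional on $U$. Take it as one of the coordinates on $U$. The corresponding row of the determinant is divisible by $L_P^{\mu-r}$. The forms $L_P$ are pairwise coprime.

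(2) The space $R_1U\subseteq R_d$ vanishes on $X\setminus X_U$. It therefore injects into the space of functions on $X_U$.

Let $\mathcal A$ be the set of leading exponents of $U$ for a monomial order, so $|\mathcal A|=\rho$. Let $\mathcal B=\{a+e_i:a\in\mathcal A,\ 0\le i\le N\}$. Then
$$|X_U|\ge\dim R_1U\ge|\mathcal B|.$$
Count the pairs $(a,a+e_i)$ with weight $a_i+1$:
$$(d+N)\rho=\sum_{a\in\mathcal A}\sum_i(a_i+1)=\sum_{b\in\mathcal B}\ \sum_{i:\ b-e_i\in\mathcal A}b_i\le d\,|\mathcal B|.$$
If equality holds, then $\mathcal A$ is closed under every move $a\mapsto a+e_i-e_j$ whose result has nonnegative entries. Hence $\mathcal A$ contains all exponents of degree $d-1$. So equality in (2) of the lemma forces $U=R_{d-1}$, $X_U=X$ and $|X|=(d+N)r/d=s$. ∎

The next proposition is the main estimate.

**Proposition 5.3.** *Let $N\ge2$. Suppose that $|X|>s$, or that $X$ is poised and some point of $X$ lies on at most $N-1$ full lines. If $X$ has a dual form of type $(c,\mu)$ with $c<p$ and $\mu>2r$, then*
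$$c\ge\tau(\mu-2r),\qquad\text{where }\ \tau=\frac{d+N}{d}+\frac1{(N-1)dr}.$$

*Proof.* Put $\nu=\mu-2r\ge1$, and suppose that $c<\tau\nu$. We keep the notation of (5).

**Step 1: the Wronskian has little spare degree.** If the inequality in Lemma 5.2(2) were strict, we would have
$$c\ge\Big(\frac{d+N}{d}+\frac1{d\rho}\Big)\nu\ge\tau\nu.$$
Hence $U=R_{d-1}$ and $X$ is poised. The form $W/\prod_{P\in X}L_P^\nu$ has degree
$$\delta:=rc-s\nu<\frac{\nu}{(N-1)d}\le\nu.\tag{6}$$

Fix a point $P\in X$ lying on at most $N-1$ full lines. Note that $d\ge2$, since for $d=1$ a poised set consists of $N+1$ independent points, each on $N$ full lines.

**Step 2: extra vanishing caused by a full line.** For a full line $\lambda$, let $\mathfrak q_\lambda\subset S$ be the ideal generated by the $L_Q$ with $Q\in X\cap\lambda$. We claim that
$$G_j(y;Q)\in\mathfrak q_\lambda^{\lceil(d+1)\nu/d\rceil}\qquad(Q\in X\cap\lambda,\ 1\le j\le r).\tag{7}$$

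Choose coordinates in which $\lambda=\{x_2=\dots=x_N=0\}$, so that $\mathfrak q_\lambda=(y_0,y_1)$. Expand $G(y;x_0,x_1,0,\dots,0)$ as a polynomial in $y_2,\dots,y_N$. Each nonzero coefficient is a dual form for the $d+1$ points $X\cap\lambda\subset\mathbb P^1$, of type $(c',\mu)$ for some $c'\le c$. Lemma 5.2 with $N=1$ gives $c'\ge\frac{d+1}{d}(\mu-d)$.

So $G(y;Q)$ has $\mathfrak q_\lambda$-adic order at least $\frac{d+1}{d}(\mu-d)$. Passing to $G_j$ lowers this order by less than $r$. Since $d\le r$,
$$\frac{d+1}{d}(\mu-d)-r\ge\frac{d+1}{d}\,\nu.$$
This proves (7).

**Step 3: a minor on the hyperplane $L_P=0$.** Write $\mathrm{ev}_Q\in R_{d-1}^*$ for evaluation at $Q$. Complete $\mathrm{ev}_P$ to a basis $\mathrm{ev}_P,\phi_2,\dots,\phi_r$ of $R_{d-1}^*$. Up to a scalar, $W$ is the determinant whose rows are obtained by applying these functionals to $(G_1,\dots,G_r)$.

The first row is divisible by $L_P^\nu$. By Step 1, the exponent of $L_P$ in $W$ is at most $\nu+\delta$. Expanding along the first row, we find a nonzero $(r-1)\times(r-1)$ minor $M$ of the other rows in which $L_P$ has exponent
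$$\kappa\le\delta<\nu.$$
Let $\overline M$ be the image of $M/L_P^\kappa$ in the polynomial ring $S/(L_P)$. It is a nonzero form of degree $(r-1)c-\kappa$.

Keep the columns of $M$ fixed, and replace $\phi_2,\dots,\phi_r$ by another completion of $\mathrm{ev}_P$ to a basis. Modulo $L_P^\nu$, this multiplies $M$ by a nonzero scalar. Since $\kappa<\nu$, the exponent $\kappa$ is unchanged, and $\overline M$ changes only by a nonzero scalar. We may therefore choose a different basis for each line through $P$.

**Step 4: counting linear factors of $\overline M$.** Let $\lambda$ be a line through $P$ containing $n_\lambda\ge1$ other points of $X$. For these points $Q$, the images of the $L_Q$ in $S/(L_P)$ are nonzero multiples of one linear form $\overline L_\lambda$. Distinct lines give nonproportional forms. Recall that the evaluations at any $d$ or fewer distinct points are independent on $R_{d-1}$.

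*If $\lambda$ is not full*, then $n_\lambda+1\le d$. Choose the $\phi_i$ to include $\mathrm{ev}_Q$ for all $n_\lambda$ points $Q$. Then $M$ is divisible by $\prod_Q L_Q^\nu$. So $\overline L_\lambda$ has exponent at least $n_\lambda\nu$ in $\overline M$.

*If $\lambda$ is full*, then $n_\lambda=d$. Choose the $\phi_i$ to include $\mathrm{ev}_Q$ for $d-1$ of the points $Q$. By (7), $M$ has $\mathfrak q_\lambda$-adic order at least $(d-1)(d+1)\nu/d$. Division by $L_P^\kappa$ lowers this order by $\kappa$, and the image of $\mathfrak q_\lambda$ in $S/(L_P)$ is $(\overline L_\lambda)$. So $\overline L_\lambda$ has exponent at least $n_\lambda\nu-\nu/d-\kappa$ in $\overline M$.

We have $\sum_\lambda n_\lambda=s-1$, and at most $N-1$ of these lines are full. Comparing with the degree of $\overline M$ gives
$$(r-1)c-\kappa\ \ge\ (s-1)\nu-(N-1)\Big(\frac\nu d+\kappa\Big).$$
On the other hand, the identities $rc=s\nu+\delta$ and $s/r=1+N/d$ give
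$$(r-1)c\le\Big(s-1-\frac Nd\Big)\nu+\delta.$$
Together these yield
$$\frac{\nu}{d}\le\delta+(N-2)\kappa\le(N-1)\delta,$$
contradicting (6). ∎

## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Put $d=\alpha-1\ge1$. No nonzero form of degree $d$ vanishes on $X$, so $|X|\ge s$. By Proposition 3.1, either $|X|>s$, or $X$ is poised and has a point on at most $N-1$ full lines.

Let $F\in I_X^{(m)}$ be a nonzero form of degree $e$. Let $A\subset k$ be the subring generated by:

* the coordinates of the points and the coefficients of $F$;
* the inverse of a nonzero coefficient of $F$;
* the inverses of all nonzero minors of the coordinate matrix of $X$;
* the inverse of a nonzero $s\times s$ minor of the evaluation matrix $R_d\to k^X$.

There are ring homomorphisms $A\to\mathbb F_p$ for infinitely many primes $p$. Indeed, by the Nullstellensatz, $A$ maps to a number field. Its image lies in $\mathbb Z[\theta,1/D]$ for some algebraic integer $\theta$ and some positive integer $D$. The minimal polynomial of $\theta$ has a root modulo infinitely many primes.

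Under any such homomorphism, the points stay distinct, their collinearities are unchanged, and they lie on no hypersurface of degree $d$. So the reduction of $X$ satisfies the hypothesis of Proposition 5.3. The reduction of $F$ is nonzero. It has order at least $m$ at each point, because the corresponding Taylor coefficients vanish in $A$.

For large such $p$, put
$$n=\Big\lceil\frac{(d+N-1)p-N}{e}\Big\rceil,\qquad c=(d+N)p-(N+1)-ne,\qquad \mu=dp-1-n(e-m).$$
Then $p-e\le c<p$. As $p\to\infty$,
$$\frac cp\to1,\qquad \frac\mu p\to\xi:=(d+N-1)\frac me-(N-1).$$

Suppose $\xi>0$. For large $p$, Proposition 4.1 applied to the reduction of $F^n$ gives a dual form of type $(c,\mu)$. Proposition 5.3 gives $c\ge\tau(\mu-2r)$. Dividing by $p$ and passing to the limit, we get $\xi\le1/\tau$. This also holds trivially if $\xi\le0$. Therefore
$$\frac em\ge\frac{d+N-1}{N-1+1/\tau}.$$

Write $\tau=(d+N+\eta)/d$, where $\eta=1/((N-1)r)\le1$. The right-hand side equals
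$$\frac{d+N}{N}+\frac{d\eta}{N\big(N(d+N-1)+(N-1)\eta\big)}.$$
The second summand is at least
$$\frac{d\eta}{N^2(d+N)}=\frac1{N^2(N-1)s}.$$
Since $d+N=\alpha+N-1$, and $m$ and $F$ were arbitrary, the theorem follows. ∎

*Proof of Corollary B.* If $X$ lies in a hyperplane, then $\alpha(I^{(m)})=m$ for all $m$. If $X$ is a star configuration, Lemma 2.2 applies. In both cases equality holds in both parts.

For every other $X$, Theorem A makes (1) strict. In particular $\alpha(I^{(N)})\ge N\widehat\alpha(I)>\alpha+N-1$, which proves the Bauer–Szemberg conjecture. With $d=\alpha-1$ and $m>N(N-1)^2ds$, Theorem A also gives
$$\alpha(I^{(m)})\ge m+\frac{md}{N}+\frac{m}{N^2(N-1)s}>m+\frac{(m+N-1)d}{N}\ge m+\Big\lceil\frac mN\Big\rceil d.\qquad∎$$

## 7. Proof of Theorem C

We use the Zariski–Nagata theorem in the following form [EH]. For a prime $\mathfrak p\subset R$, a polynomial lies in $\mathfrak p^{(n)}$ if and only if it has order at least $n$ at every smooth point of $V(\mathfrak p)\subset k^{N+1}$.

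At such a point $v$, with maximal ideal $\mathfrak m_v$, the ideal $\mathfrak pR_{\mathfrak m_v}$ is generated by $\operatorname{ht}\mathfrak p$ members of a regular system of parameters. Hence $\mathfrak p^{(n)}R_{\mathfrak m_v}=\mathfrak p^nR_{\mathfrak m_v}$.

Put $n_i=mm_i$ and $a=\alpha(I^{(m)})$, so that $I^{(m)}=\bigcap_i\mathfrak p_i^{(n_i)}$. Let $n\ge1$, and let $F$ be a nonzero form in $I^{(n(m+h-1))}$. It suffices to prove
$$\deg F\ge n(a+h-1).\tag{8}$$
Since $(m+h-1)m_i\ge n_i+h-1$, we have $F\in\mathfrak p_i^{(n(n_i+h-1))}$ for all $i$.

**Reduction to a finite field.** The space $R_{a-1}$ is finite-dimensional. So there is a finite nonempty family of points $v$, each a smooth point of some $V(\mathfrak p_i)$ and labelled with $n_v=n_i$, such that:

$(*)$ No nonzero form of degree $a-1$ has order at least $n_v$ at every $v$.

The same then holds in all smaller degrees, by multiplication with a monomial.

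For each $v$, choose polynomials $g_{v,1},\dots,g_{v,h}$ vanishing at $v$, and a polynomial $u_v$ with $u_v(v)\ne0$, such that
$$u_vF\in(g_{v,1},\dots,g_{v,h})^{n(n_v+h-1)}.\tag{9}$$
These data, together with identities witnessing (9), are defined over a finitely generated subring of $k$. Invert the values $u_v(v)$, a nonzero coefficient of $F$, and a nonzero minor witnessing $(*)$. Then reduce modulo a maximal ideal. We may now assume that the ground field is finite, of characteristic $p$, that $F\ne0$, and that $(*)$ and (9) hold.

**The Frobenius decomposition.** Let $q$ be a power of $p$. Write
$$H=F^{\lceil q/n\rceil}=\sum_{b\in\{0,\dots,q-1\}^{N+1}}x^bH_b^q.$$
The $H_b$ are uniquely determined forms. By (9), $\operatorname{ord}_vH\ge q(n_v+h-1)$.

If $\beta\in\mathbb N^h$ and $|\beta|\ge q(n_v+h-1)$, then $\sum_j\lfloor\beta_j/q\rfloor\ge n_v$. So (9) shows that $u_v^{\lceil q/n\rceil}H$ lies in the Frobenius power $(\mathfrak m_v^{n_v})^{[q]}$. This ideal is $\mathfrak m_v$-primary, so it contains $H$. Write $H=\sum_l c_lw_l^q$ with $w_l\in\mathfrak m_v^{n_v}$, and decompose each $c_l$ in the same way as $H$. Uniqueness gives
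$$\operatorname{ord}_vH_b\ge n_v\qquad\text{for all $b$ and $v$}.\tag{10}$$

Choose $b$ with $H_b\ne0$ and $|b|$ maximal, and put $j=\lfloor|b|/q\rfloor$. We claim that
$$\deg H_b+j\ge a+h-1.\tag{11}$$

If $j\ge h-1$, this follows from (10) and $(*)$.

Suppose $j<h-1$. Let $D_b$ be the Hasse derivative, so that $D_bf$ is the coefficient of $t^b$ in $f(x+t)$. It lowers orders of vanishing by at most $|b|$. It is linear over $q$-th powers, because all $b_i<q$. By the maximality of $|b|$, we have $D_bH=H_b^q$. Hence
$$q\operatorname{ord}_vH_b\ge q(n_v+h-1)-|b|>q(n_v+h-2-j).$$
So $\operatorname{ord}_vH_b\ge n_v+h-1-j$ for all $v$. Applying Lemma 2.1 exactly $h-1-j$ times gives a nonzero form of degree $\deg H_b-(h-1-j)$ with order at least $n_v$ at every $v$. Now $(*)$ gives (11).

Finally,
$$\lceil q/n\rceil\deg F=|b|+q\deg H_b\ge q(a+h-1).$$
Dividing by $q$ and letting $q\to\infty$ proves (8). ∎

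## 8. Proof of Theorem D

Let $a\ge N$ be an integer and put $A=(N-1)a+1$. On the affine chart $x_0\neq0$, with coordinates $t_1,\dots,t_N$, set
$$u=(t_1\cdots t_{N-1})^a,\qquad \mathfrak q=(t_1^A,\dots,t_{N-1}^A,\ t_N-u).$$
This is a complete intersection supported at the origin. Let $I$ be its homogenization. Every power of $\mathfrak q$ is primary, so a form lies in $I^{(m)}$ exactly when its dehomogenization lies in $\mathfrak q^m$.

We have
$$k[t_1,\dots,t_N]/\mathfrak q\cong k[t_1,\dots,t_{N-1}]/(t_1^A,\dots,t_{N-1}^A).$$
A monomial $t_1^{b_1}\cdots t_{N-1}^{b_{N-1}}t_N^j$ of degree at most $N-1$ maps to $\prod_{i<N}t_i^{b_i+ja}$. These images are nonzero, since $b_i+ja\le(N-1)a<A$. They are distinct, since $b_i<a$. So $\mathfrak q$ contains no nonzero polynomial of degree less than $N$. It contains $t_N^N$, since $Na\ge A$. Thus $\alpha(I)=N$.

Both $u^A=\prod_{i<N}(t_i^A)^a$ and $(t_N-u)^A$ lie in $\mathfrak q^{A-1}$. Hence, for every $n\ge1$,
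$$t_N^{A(n+1)}\in(u,\,t_N-u)^{A(n+1)}\subseteq\big(u^A,\,(t_N-u)^A\big)^n\subseteq\mathfrak q^{(A-1)n}.$$
So $\alpha(I^{((A-1)n)})\le A(n+1)$. Letting $n\to\infty$ gives
$$\widehat\alpha(I)\le\frac{A}{A-1}=1+\frac1{(N-1)a}.$$
For large $a$, this is less than $1+\varepsilon$. ∎

## References

* **[BC]** C. Bocci, L. Chiantini, *The effect of points fattening on postulation*, J. Pure Appl. Algebra 215 (2011), 89–98.
* **[BHM]** S. Bisui, T. H. Hà, D. Mahato, *Stable Harbourne conjecture and expected resurgence*, arXiv:2612.03012.
* **[BN]** S. Bisui, T. T. Nguyễn, *Chudnovsky's conjecture and the stable Harbourne–Huneke containment for general points*, J. Algebra 649 (2024), 245–269.
* **[BS]** Th. Bauer, T. Szemberg, *The effect of points fattening in dimension three*, arXiv:1308.4983.
* **[DH]** T. H. Dinh, T. H. Hà, *Frobenius dilation of Hilbert function, Demailly's conjecture, and varieties of powers*, arXiv:2609.06767.
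* **[DSS]** M. Dumnicki, T. Szemberg, J. Szpond, *Local effectivity in projective spaces*, arXiv:1802.08699.
* **[DST]** M. Dumnicki, T. Szemberg, H. Tutaj-Gasińska, *Symbolic powers of planar point configurations II*, arXiv:1504.05548.
* **[EH]** D. Eisenbud, M. Hochster, *A Nullstellensatz with nilpotents and Zariski's Main Lemma on holomorphic functions*, J. Algebra 58 (1979), 157–161.
* **[FMX]** L. Fouli, P. Mantero, Y. Xie, *Chudnovsky's conjecture for very general points in $\mathbb P_k^N$*, arXiv:1604.02217.
* **[GHM]** A. V. Geramita, B. Harbourne, J. Migliore, *Star configurations in $\mathbb P^n$*, J. Algebra 376 (2013), 279–299.
* **[HaHu]** B. Harbourne, C. Huneke, *Are symbolic powers highly evolved?*, arXiv:1103.5809.
* **[HoHu]** M. Hochster, C. Huneke, *Comparison of symbolic and ordinary powers of ideals*, Invent. Math. 147 (2002), 349–369.
* **[HS]** T. H. Hà, A. Sivakumar, *Polynomial interpolation and the Waldschmidt constant of points in projective space*, arXiv:2608.16040.
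* **[PS]** P. Pokora, T. Szemberg, *Demailly's inequality for finite sets of points in positive characteristic*, arXiv:2609.16337.
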